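\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\title[Partition numbers in real quadratic fields]{Every positive integer is a partition number\\ in almost all real quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{partition, totally positive integer, real quadratic number field, continued fraction}
\subjclass[2020]{11A55, 11P81, 11R11, 11R80}

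\begin{document}

\begin{abstract}
For every positive integer $m$, we show that almost all real quadratic fields contain a totally positive integer with exactly $m$ partitions. For almost all $m$ we determine the remaining fields explicitly, and for all $m$ we give an algorithm that decides whether there are finitely many of them. The proofs combine a count of partitions in plane cones with a covering argument for continued fractions.
\end{abstract}

\maketitle

\section{Introduction}

Few arithmetic functions have received as much attention as the number $p(n)$ of partitions of a positive integer $n$. Euler found its generating function, Ramanujan its congruences, and Hardy and Ramanujan \cite{HR} its order of growth. Their formula gives $\log p(n)\sim\pi\sqrt{2n/3}$, and so very few integers are values of $p$.

The same counting problem makes sense in the ring of integers $\co_K$ of a totally real number field $K$, as was proposed by Rademacher \cite{Ra}. For elements of large norm in a fixed field, the asymptotics were obtained by Meinardus \cite{Me} in the quadratic case and by Mitsui \cite{Mi} in general. Such results say little about elements with few partitions. These depend on the indecomposable integers of the field, which in the quadratic case are governed by a continued fraction \cite{DS,HeK}.

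To fix the notation, let $D>1$ be squarefree, let $K=\Q(\sqrt D)$, and write $\co_K^+$ for the set of totally positive integers of $K$. A \textit{partition} of $\alpha\in\co_K^+$ is an unordered decomposition of $\alpha$ into a sum of elements of $\co_K^+$. We denote the number of partitions by $p_K(\alpha)$, and we call the values of $p_K$ the \textit{partition numbers} of $K$. For a positive integer $m$, put
\[
\cD(m):=\big\{\text{squarefree } D>1 \ \big|\ m\text{ is not a partition number of }\Q(\sqrt D)\big\}.
\]

The problem of determining these sets is due to Stern and Zindulka \cite{SZ}. They solved it for $m=1,2,3,4,5,7,11$, where the sets are finite, and observed that $p_K(n)=p(n)$ once $D$ is large in terms of $n$. The case $m=6$ behaves differently and was later described by Zindulka \cite{Zi} in terms of continued fractions. As far as we know, nothing has been proved for general $m$, not even that $m$ is a partition number of some real quadratic field.

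\medskip

Here we treat all $m$ at once. Our first result is that the fields that miss a given value are rare.

\begin{thm}\label{thm:A}
Every positive integer $m$ is a partition number of $\Q(\sqrt D)$ for almost all squarefree $D$. More precisely, for all $X\geq 1$ we have
\[
\#\{D\in\cD(m)\mid D\leq X\}\leq 20\,X^{1-\frac{1}{48m}}.
\]
\end{thm}

Here ``almost all'' refers to natural density.

\medskip

For most $m$, we can name the exceptional fields. Let $\xi_D=\sqrt D$ if $D\equiv 2,3\pmod 4$, and $\xi_D=(1+\sqrt D)/2$ if $D\equiv 1\pmod 4$. Write
\[
\xi_D=[u_0;u_1,u_2,\dots]\qquad\text{and}\qquad u(D):=\max\{u_1,u_3,u_5,\dots\}.
\]

\begin{thm}\label{thm:B}
For almost all positive integers $m$, we have
\begin{equation}\label{eq:criterion}
\cD(m)=\{\text{squarefree } D>1\mid u(D)<2m-4\}.
\end{equation}
The number of $m\leq Y$ for which \eqref{eq:criterion} fails has order of magnitude $Y/\sqrt{\log Y}$ as $Y\to\infty$.
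\end{thm}

Most failures of \eqref{eq:criterion} come from the binary form $x^2-3z^2$. Taking this form into account, we describe $\cD(m)$ in Theorem \ref{thm:exact} for all $m\leq Y$ with $O(Y^{2/3}(\log Y)^{14})$ exceptions. It also follows that the least integer that is not a partition number of $\Q(\sqrt D)$ is asymptotic to $u(D)/2$, see Corollary \ref{cor:least}.

Finally, whether $\cD(m)$ is finite can be decided for every $m$.

\begin{thm}\label{thm:C}
For each positive integer $m$, one of the following holds:
\begin{enumerate}
\item[(a)] every $D\in\cD(m)$ is smaller than $(2m+1)^2$, or
\item[(b)] $\#\{D\in\cD(m)\mid D\leq X\}\gg_m\sqrt X$ for all sufficiently large $X$.
\end{enumerate}
There is an algorithm that decides between the two cases and lists $\cD(m)$ in case \textup{(a)}. As $Y\to\infty$, the number of $m\leq Y$ in case \textup{(a)} is $\gg(\log Y)^2$ and $\ll(\log Y)^4$.
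\end{thm}

\medskip

We now outline the argument, following the order of the sections. Section \ref{sec:cf} collects what we need about continued fractions. Its main result, Theorem \ref{thm:count}, bounds the number of $D\leq X$ with $u(D)\leq B$. The technique of comparing the measure of a set of continued fractions with the distribution of $\xi_D$ modulo $1$ is due to Kala, Yatsyna, and \.Zmija \cite{KYZ}, who applied it to universal quadratic forms. We also give a version of the construction of fields with a prescribed period by Friesen \cite{Fr} and Halter-Koch \cite{HK}.

Kala and Tinkov\'a \cite{KT} attached to each coefficient $u_{2i+1}$ a totally positive element $\delta$ of the codifferent such that $\mathrm{Tr}(\delta\beta)=1$ on the corresponding semiconvergents $\beta$. This trace grades $\co_K^+$ by positive integers, which we call heights. In Section \ref{sec:cones} we count partitions in the resulting graded semigroups, with no reference to a field. In height $2$ the number of partitions runs through an interval of integers, and in height $3$ it is essentially a value of $x^2-3z^2$. All the larger heights, over all the semigroups together, produce only a thin set of values.

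In Section \ref{sec:values} we return to quadratic fields and prove the three theorems.

\medskip

Two questions remain open. We do not know the true order of growth of $\cD(m)$ in case (b), where our bounds are $X^{1/2}$ and $X^{1-1/(48m)}$. We also have no closed description of the integers in case (a). We show that they include all the numbers $p(n)$ and $p(0)+\dots+p(n)$, and that each of them is a bipartite partition number.

\section{Continued fraction periods}\label{sec:cf}

We use the standard facts on continued fractions from \cite{Kh,Pe}. An \textit{interval of rank} $r\geq0$ is the set $J$ of irrational numbers $[0;b_1,b_2,\dots]$ with given $b_1,\dots,b_r$. Let $p_i/q_i$ ($i\leq r$) be their common convergents, starting with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Let $J^{\geq k}$ and $J^{(k)}$ be the subsets of $J$ on which $b_{r+1}\geq k$ and $b_{r+1}=k$, respectively. Then $J^{\geq k}$ consists of the irrational numbers between
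\begin{equation}\label{eq:ends}
\frac{p_r}{q_r}\qquad\text{and}\qquad\frac{kp_r+p_{r-1}}{kq_r+q_{r-1}},
\end{equation}
and its length is $|J^{\geq k}|=1/(q_r(kq_r+q_{r-1}))$. With $\tau=q_{r-1}/q_r\in[0,1]$, this gives
\begin{equation}\label{eq:ratios}
\frac{|J^{\geq k}|}{|J|}=\frac{1+\tau}{k+\tau}\geq\frac1k,
\qquad
\frac{|J^{(k)}|}{|J|}=\frac{1+\tau}{(k+\tau)(k+1+\tau)}\leq\frac{2}{(k+1)^2}.
\end{equation}

The sequence $u_1,u_2,\dots$ of coefficients of $\xi_D$ is purely periodic. We denote its periodic extension to all indices by $(a_j)_{j\in\Z}$, so that $a_j=u_j$ for $j\geq1$. Writing $\alpha'$ for the conjugate of $\alpha$, we have the classical relations
\begin{equation}\label{eq:a0}
a_{-j}=a_j,\qquad a_0=\lfloor\xi_D\rfloor+\lfloor-\xi_D'\rfloor>\sqrt D-2.
\end{equation}

\medskip

Let us first see what to expect for the number of $D\leq X$ with $u(D)\leq B$. The numbers $\xi_D$ are spaced at distance about $X^{-1/2}$, and this resolution determines about $\log X$ coefficients of a typical number. Each coefficient exceeds $B$ with probability about $1/B$. The proportion of the remaining $D$ should thus be at most $X^{-c/B}$ for a constant $c>0$. This is what we prove.

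\begin{thm}\label{thm:count}
For every integer $B\geq1$ and every $X\geq1$, we have
\[
\#\{\text{squarefree }1<D\leq X\mid u(D)\leq B\}\leq 20\,X^{1-\frac{1}{24(B+1)}}.
\]
\end{thm}

\begin{rmk}
A stronger bound, of order $B^{3/2}X^{7/8}(\log X)^{3/2}$, is stated in \cite[Section 2]{KYZ}. We do not use it, because we could not confirm the number of intervals given in Step II of its proof. The ranges of the coefficients are added there, whereas they appear to us to multiply.
\end{rmk}

Let $F_B$ be the set of irrational numbers $[0;b_1,b_2,\dots]$ with $b_j\leq B$ for all odd $j$. The proof of Theorem \ref{thm:count} has three steps.
\begin{enumerate}
\item[{\bf I.}] We cover $F_B$ by few intervals of small total length.
\item[{\bf II.}] We deduce that a well-spaced subset of $F_B$ is small.
\item[{\bf III.}] We apply this to the fractional parts of the numbers $\xi_D$.
\end{enumerate}

\subsection*{Step I}
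The covering is obtained by subdividing an interval only while it is long.

\begin{lem}\label{lem:cover}
Let $0<\eta\leq1$, and let $n\geq0$ be an integer. Then $F_B$ is covered by at most $\frac32\cdot9^n\eta^{-3/4}$ intervals whose lengths add up to at most $e^{-n/(B+1)}+9^n\eta^{1/4}$.
\end{lem}

\begin{proof}
By the first part of \eqref{eq:ratios} with $k=B+1$, the intervals of rank $2n$ that meet $F_B$ have total length at most $(1-\frac{1}{B+1})^n\leq e^{-n/(B+1)}$. As
\[
\sum_{k\geq1}\left(\frac{2}{(k+1)^2}\right)^{3/4}=2^{3/4}\big(\zeta(3/2)-1\big)<3,
\]
the second part of \eqref{eq:ratios} and induction on $r$ give
\begin{equation}\label{eq:moment}
\sum_{J\text{ of rank }r}|J|^{3/4}\leq3^r.
\end{equation}

Call an interval $J$ of some rank \textit{long} if $|J|\geq\eta$, and \textit{short} otherwise. The interval of rank $0$ is long. The lengths $|J^{(k)}|$ decrease with $k$, and so the union $T(J)$ of the short sets $J^{(k)}$ is a single interval. We cover $F_B$ by the long intervals of rank $2n$ that meet $F_B$, together with the intervals $T(J)$ for all long $J$ of rank less than $2n$.

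The number of these intervals is at most the number of long intervals of rank at most $2n$. By \eqref{eq:moment}, this is at most $\eta^{-3/4}(1+3+\dots+3^{2n})\leq\frac32\cdot9^n\eta^{-3/4}$.

If $x\in T(J)$, then $J$ is the long interval of largest rank containing $x$. Hence the sets $T(J)$ are disjoint, and they are unions of short intervals of rank $2n$. A short interval satisfies $|J|\leq\eta^{1/4}|J|^{3/4}$, and so \eqref{eq:moment} bounds their total length by $9^n\eta^{1/4}$.
\end{proof}

\subsection*{Step II}
A set is \textit{$\eta$-separated} if any two of its elements differ by at least $\eta$.

\begin{lem}\label{lem:separated}
For $0<\eta\leq1$, an $\eta$-separated subset of $F_B$ has at most $5\,\eta^{-1+\frac{1}{12(B+1)}}$ elements.
\end{lem}

\begin{proof}
An interval of length $\ell$ contains at most $\ell/\eta+1$ elements of the subset. By Lemma \ref{lem:cover}, the size of the subset is thus at most
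\[
\eta^{-1}\left(e^{-n/(B+1)}+\tfrac52\cdot9^n\eta^{1/4}\right).
\]
Take $n=\lfloor\frac1{12}\log(1/\eta)\rfloor$. The first term in the bracket is at most $e^{1/2}\eta^{1/(12(B+1))}$. Since $\frac14-\frac{\log9}{12}>\frac1{24}\geq\frac{1}{12(B+1)}$, the second is at most $\frac52\eta^{1/(12(B+1))}$. Finally, $e^{1/2}+\frac52<5$.
\end{proof}

\subsection*{Step III}
It remains to sort the numbers $\xi_D$ into well-spaced sets.

\begin{proof}[Proof of Theorem \ref{thm:count}]
Divide the squarefree $1<D\leq X$ into classes according to the value of $\lfloor\xi_D\rfloor$ and to whether $D\equiv1\pmod4$. There are at most $2\sqrt X$ classes. Within one class, the fractional parts of $\xi_D$ are $\eta$-separated for $\eta=1/(2\sqrt X)$, and they lie in $F_B$ when $u(D)\leq B$. Lemma \ref{lem:separated} bounds the count by
\[
2\sqrt X\cdot5\cdot2\sqrt X\cdot\eta^{\frac1{12(B+1)}}\leq20\,X^{1-\frac1{24(B+1)}}.\qedhere
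\]
\end{proof}

We also need to construct fields with a given period. For a nonempty word $w=(w_1,\dots,w_r)$ of positive integers, put
\[
M(w):=\begin{pmatrix}w_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}w_r&1\\1&0\end{pmatrix}.
\]
If $w$ is a palindrome, then $M(w)=\left(\begin{smallmatrix}e&f\\f&g\end{smallmatrix}\right)$ is symmetric. We call the palindrome \textit{admissible} if there are integers $b,n$ such that
\begin{equation}\label{eq:admissible}
en-fb=g,\qquad\text{and}\qquad b^2+4n\equiv1\ (\mathrm{mod}\ 4)\ \text{ or }\ b^2+4n\equiv8,12\ (\mathrm{mod}\ 16).
\end{equation}
For example, every one-letter word $(a)$ is admissible, with $(b,n)=(2a,2)$. We say that a squarefree $D$ has \textit{type} $w$ if $(a_j)$ has period $r+1$ (not necessarily minimal) and $(a_1,\dots,a_r)=w$.

The following lemma is a form of the results of \cite{Fr,HK}. Its proof uses a classical fact \cite{Ri}: if a quadratic polynomial in $\Z[t]$ has nonzero discriminant, and no square of a prime divides all its values, then its value is squarefree for a positive proportion of $t\in\N$.

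\begin{lem}\label{lem:period}
Let $w$ be a palindrome.
\begin{enumerate}
\item Whether $w$ is admissible depends only on $M(w)$ modulo $4$.
\item If some squarefree $D$ has type $w$, then $w$ is admissible.
\item If $w$ is admissible and $X$ is large, then $\gg_w\sqrt X$ squarefree $D\leq X$ have type $w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varepsilon=eg-f^2=\pm1$. The solutions of $en-fb=g$ are $(b,n)=\varepsilon g(f,g)+t(e,f)$ with $t\in\Z$, and the congruence condition in \eqref{eq:admissible} depends only on $b,n$ modulo $4$.

(2) For a positive integer $b$, the number $x=[\overline{b;w_1,\dots,w_r}]$ satisfies $x=b+(fx+g)/(ex+f)$, that is,
\begin{equation}\label{eq:quadratic}
x^2-bx-n=0,\qquad\text{where } n=(fb+g)/e.
\end{equation}
If $D$ has type $w$ and $b=a_0$, then $x\in\xi_D+\Z$. Therefore $n$ is an integer and $b^2+4n$ is the discriminant of $\Q(\sqrt D)$, which gives \eqref{eq:admissible}.

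(3) Given $b,n$ as in \eqref{eq:admissible}, the pairs $b_t=b+4et$, $n_t=n+4ft$ satisfy the same conditions. The polynomial
\[
\Delta(t):=b_t^2+4n_t=16e^2t^2+8(eb+2f)t+b^2+4n
\]
has discriminant $-256\varepsilon$. Put $D(t)=\Delta(t)$ if $b$ is odd, and $D(t)=\Delta(t)/4$ if $b$ is even. Then $D(t)\in\Z[t]$, and none of its values is divisible by $4$. Modulo an odd prime it is a nonzero polynomial of degree at most $2$, and so it has a nonzero value. Thus $D(t)$ is squarefree for a positive proportion of $t$. For large such $t$, equation \eqref{eq:quadratic} shows that
\[
[\overline{b_t;w_1,\dots,w_r}]=\frac{b_t+\sqrt{\Delta(t)}}{2}\in\xi_{D(t)}+\Z,
\]
and so $D(t)$ has type $w$.
\end{proof}

\section{Partitions in plane cones}\label{sec:cones}

Let $a$ be a positive integer and let $\lambda,\rho\in(0,1)$ be irrational. In this section we study the additive semigroup
\[
S=S(a,\lambda,\rho):=\{(x,y)\in\Z^2\mid-\lambda y<x<(a+\rho)y\}.
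\]
We call $y$ the \textit{height} of $(x,y)$. All heights in $S$ are positive, and the elements of height $y$ are given by
\begin{equation}\label{eq:row}
-\lfloor\lambda y\rfloor\leq x\leq ay+\lfloor\rho y\rfloor.
\end{equation}
In particular, those of height $1$ are $(0,1),\dots,(a,1)$. Let $P(k,h)$ be the number of partitions of $(k,h)$ into elements of $S$, and put
\[
V(a,\lambda,\rho):=\{P(k,h)\mid h\geq1,\ 0\leq k\leq ah\}.
\]

The map $(x,y)\mapsto(ay-x,y)$ is an isomorphism from $S(a,\lambda,\rho)$ onto $S(a,\rho,\lambda)$. Hence $V$ is symmetric in $\lambda$ and $\rho$, and after exchanging them we may always assume that $k\leq ah/2$. Moreover, if $0\leq k\leq ah$, then $(k,h)$ is a sum of $h$ elements of height $1$. Grouping these according to a partition of $h$, we obtain
\begin{equation}\label{eq:ph}
P(k,h)\geq p(h)\geq h.
\end{equation}

Let $\cC:=\{18,21,22,24,25,28\}$. This set contains exactly one representative of each residue class modulo $12$ that is a value of $x^2-3z^2$. For a positive integer $m$, let $\cA(m)$ be the set of positive integers $a$ such that either $a\geq2m-4$, or
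\begin{equation}\label{eq:Am}
a=x-z-6\quad\text{for some integers $x,z$ with}\quad 9\leq3z\leq x\quad\text{and}\quad x^2-3z^2-12m\in\cC.
\end{equation}

\begin{thm}\label{thm:cones}
There is a set $\cE\subset\N$ with $\#(\cE\cap[1,Y])\ll Y^{2/3}(\log Y)^{14}$ for $Y\geq2$ such that the following hold for all $a,\lambda,\rho$, and $m$.
\begin{enumerate}
\item If $a\in\cA(m)$, then $m\in V(a,\lambda,\rho)$.
\item If $m\in V(a,\lambda,\rho)$ and $m\notin\cE$, then $a\in\cA(m)$.
\end{enumerate}
\end{thm}

\begin{proof}
We go through the points $(k,h)$ with $0\leq k\leq ah/2$ by height.

Clearly $P(k,1)=1$. For $0\leq k\leq a$, the nontrivial partitions of $(k,2)$ are $(i,1)+(k-i,1)$ with $0\leq i\leq k/2$, and so
\[
P(k,2)=\lfloor k/2\rfloor+2.
\]
Thus $m$ is attained in height at most $2$ if and only if $a\geq2m-4$.

\medskip

Next let $h=3$ and $a\leq k\leq3a/2$. There is one partition with a single part. There are $a+1$ partitions with two parts, as $(k-i,2)\in S$ for all $0\leq i\leq a$. The number of partitions with three parts is the coefficient of $q^k$ in the Gaussian polynomial \cite[Chapter 3]{An}
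\[
\prod_{i=1}^3\frac{1-q^{a+i}}{1-q^i}\equiv\frac{1}{(1-q)(1-q^2)(1-q^3)}-\frac{q^{a+1}}{(1-q)^2(1-q^2)}\pmod{q^{2a+3}}.
\]
The coefficient of $q^k$ in the first fraction is the integer $p_3(k)$ nearest to $(k+3)^2/12$. In the second fraction it is $\lfloor(k-a+1)^2/4\rfloor$. Therefore
\[
P(k,3)=a+2+p_3(k)-\left\lfloor\frac{(k-a+1)^2}{4}\right\rfloor.
\]
Substitute $x=k+9$ and $z=k-a+3$. Then $a=x-z-6$, and the range $a\leq k\leq3a/2$ becomes $9\leq3z\leq x$. We have
\[
12p_3(k)=(x-6)^2+\varepsilon_1,\qquad 12\left\lfloor\frac{(z-2)^2}{4}\right\rfloor=3(z-2)^2-\varepsilon_2,
\]
where $\varepsilon_1=0,-1,-4,3$ for $x\equiv0,\pm1,\pm2,3\pmod6$, and $\varepsilon_2=0,3$ for $z$ even, odd. Collecting the terms, we find that
\[
x^2-3z^2-12P(k,3)=24-\varepsilon_1-\varepsilon_2\in\cC.
\]
The elements of $\cC$ are distinct modulo $12$, and so this relation determines $P(k,3)$. Hence $m$ is attained in the present range if and only if \eqref{eq:Am} holds. This completes the proof of (1).

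\medskip

Now define $\cE$ to be the set of all the remaining values $P(k,h)$ with $0\leq k\leq ah/2$, as $a,\lambda,\rho$ vary. These are the values with $h=3$ and $k<a$, and those with $h\geq4$. Then (2) holds, and we only need to bound the size of $\cE$.

If $h=3$ and $k<a$, then \eqref{eq:row} gives $k+1+\lfloor2\lambda\rfloor$ partitions with two parts, so that
\[
P(k,3)=k+2+\lfloor2\lambda\rfloor+p_3(k).
\]
This accounts for $O(\sqrt Y)$ values up to $Y$.

Suppose that $h\geq4$ and $P(k,h)\leq Y$. By \eqref{eq:ph} and the growth of $p(h)$, we have $h\ll(\log Y)^2$. To bound $k$, put $r=\lfloor k/h\rfloor\leq a/2$, and write $k=x_1+\dots+x_h$ with $x_1=r$ and all $x_i\in\{r,\lceil k/h\rceil\}$. For any integers $0\leq i_2,i_3,i_4\leq r/3$, the numbers
\[
x_1+i_2+i_3+i_4,\quad x_2-i_2,\quad x_3-i_3,\quad x_4-i_4,\quad x_5,\ \dots,\ x_h
\]
lie in $[0,a]$ and add up to $k$. They give a partition of $(k,h)$ into elements of height $1$, and each partition arises from at most $24$ triples. Thus
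\[
Y\geq\frac{(\lfloor r/3\rfloor+1)^3}{24}>\frac1{24}\left(\frac{k}{3h}\right)^3,\qquad\text{and so}\qquad k<9hY^{1/3}.
\]

In any decomposition of $(k,h)$ into vectors $(x,y)$ with $y\geq1$ and $x>-\lambda y$, each part has $x<k+h$. The upper bound in \eqref{eq:row} is therefore automatic when $a\geq k+h$. It follows that $P(k,h)$ is determined by
\[
h,\qquad k,\qquad\min\{a,k+h\},\qquad(\lfloor\lambda y\rfloor)_{y\leq h},\qquad(\lfloor\rho y\rfloor)_{y\leq h}.
\]
For given $h$, the second and third items take at most $10hY^{1/3}$ values each. The last two take at most $h^2$ values each, as they change only at fractions with denominator at most $h$. Summing $100h^6Y^{2/3}$ over $h\ll(\log Y)^2$ gives the required bound.
\end{proof}

For an arbitrary $m$, including $m\in\cE$, a bounded amount of information about the cone is enough.

\begin{lem}\label{lem:local}
Let $\lambda=[0;b_1,b_2,\dots]$ and $\rho=[0;c_1,c_2,\dots]$. Whether $m\in V(a,\lambda,\rho)$ can be computed from the numbers
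\[
\min\{a,2m\},\qquad\min\{b_i,2m\},\qquad\min\{c_i,2m\}\qquad(1\leq i\leq m).
\]
\end{lem}

\begin{proof}
If $a\geq2m$, then $m\in V(a,\lambda,\rho)$ by Theorem \ref{thm:cones}. Otherwise we know $a$. By \eqref{eq:ph}, only the elements of height at most $m$ matter. By \eqref{eq:row}, it thus suffices to locate $\lambda$ and $\rho$ among the fractions with denominator at most $m$.

The two fractions in \eqref{eq:ends} have determinant $\pm1$, and so a fraction strictly between them has denominator at least $(k+1)q_r$. If some $b_i$ with $i\leq m$ is at least $2m$, let $r+1$ be the first such index and put $k=2m$. Otherwise put $r=m$ and $k=1$, and note that $q_m\geq m$. In both cases the given numbers determine an interval $J^{\geq k}$ that contains $\lambda$, and $(k+1)q_r>m$. This locates $\lambda$, and the same argument applies to $\rho$.
\end{proof}

\section{Values of the partition function}\label{sec:values}

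Let again $K=\Q(\sqrt D)$, so that $\co_K=\Z+\Z\xi_D$ and $\co_K^+=\{\alpha\in\co_K\mid\alpha>0,\ \alpha'>0\}$. With $(a_j)_{j\in\Z}$ as in Section \ref{sec:cf}, put
\[
\lambda_j:=[0;a_{j-1},a_{j-2},\dots],\qquad\rho_j:=[0;a_{j+1},a_{j+2},\dots].
\]
The next lemma expresses the known structure of $\co_K^+$ \cite{DS,HeK,KT} in the coordinates of Section \ref{sec:cones}.

\begin{lem}\label{lem:union}
The set of partition numbers of $K$ is the union of the sets $V(a_j,\lambda_j,\rho_j)$ over all odd $j\in\Z$.
\end{lem}

\begin{proof}
Define $\gamma_j\in\co_K$ for all $j\in\Z$ by
\[
\gamma_{-1}=1,\qquad\gamma_0=\xi_D+\lfloor-\xi_D'\rfloor,\qquad\gamma_j=a_j\gamma_{j-1}+\gamma_{j-2}.
\]
Any two consecutive terms form a $\Z$-basis of $\co_K$. We have
\[
\frac{\gamma_j}{\gamma_{j-1}}=[a_j;a_{j-1},\dots],\qquad-\frac{\gamma_{j-1}'}{\gamma_j'}=[a_{j+1};a_{j+2},\dots].
\]
For $j=0$, this follows from \eqref{eq:a0} and the fact that $-\gamma_0'$ is the fractional part of $\xi_D$. The recurrence then gives it for all $j$. In particular, all $\gamma_j$ are positive, and $\gamma_j'$ is positive exactly for odd $j$.

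Fix an odd $j$ and write $\beta=x\gamma_{j-1}+y\gamma_{j-2}$ with $x,y\in\Z$. Then
\[
\frac{\beta}{\gamma_{j-1}}=x+\lambda_jy,\qquad\frac{\beta'}{-\gamma_{j-1}'}=(a_j+\rho_j)y-x.
\]
Hence $\beta\mapsto(x,y)$ is an isomorphism of $\co_K^+$ onto $S(a_j,\lambda_j,\rho_j)$. It sends $\gamma_{j-2}$ to $(0,1)$ and $\gamma_j$ to $(a_j,1)$. Thus $V(a_j,\lambda_j,\rho_j)$ is the set of values of $p_K$ on those $\alpha\in\co_K^+$ for which
\[
\gamma_{j-2}/\gamma_{j-2}'\leq\alpha/\alpha'\leq\gamma_j/\gamma_j'.
\]
As $\gamma_j>2\gamma_{j-2}$ and $0<\gamma_j'<\gamma_{j-2}'$, these intervals cover $(0,\infty)$.
\end{proof}

We can now state the precise criterion.

\begin{thm}\label{thm:exact}
Let $\cA(m)$ and $\cE$ be as in Section \ref{sec:cones}. For every positive integer $m$, we have
\[
\cD(m)\subseteq\{\text{squarefree }D>1\mid u_j\notin\cA(m)\text{ for all odd }j\geq1\}.
\]
Equality holds whenever $m\notin\cE$, and so for all $m\leq Y$ with $O(Y^{2/3}(\log Y)^{14})$ exceptions.
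\end{thm}

\begin{proof}
By periodicity, the numbers $a_j$ with odd $j\in\Z$ are exactly the numbers $u_j$ with odd $j\geq1$. Combine Lemma \ref{lem:union} with Theorem \ref{thm:cones}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Theorem \ref{thm:exact}, every $D\in\cD(m)$ satisfies $u(D)\leq2m-5$. Thus $\cD(m)$ is empty for $m\leq2$. For $m\geq3$, apply Theorem \ref{thm:count} with $B=2m-5$.
\end{proof}

For the next proof we need a theorem of Bernays \cite{Be}: the number of positive integers up to $Z$ of the form $x^2-3z^2$ is asymptotic to a positive constant multiple of $Z/\sqrt{\log Z}$.

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $m\notin\cE$ and none of the numbers $12m+c$ with $c\in\cC$ has the form $x^2-3z^2$, then \eqref{eq:criterion} holds by Theorem \ref{thm:exact}. By Bernays' theorem, this leaves out $O(Y/\sqrt{\log Y})$ values $m\leq Y$.

For the lower bound, consider the positive integers $N\leq12Y$ of the form $x^2-3z^2$. Discard the $O(\sqrt Y)$ of them that have a representation with $|z|\leq2$, and also those below a large absolute constant. For each remaining $N$, choose a representation with $x>0$ and with $z\geq0$ minimal. Then $z\geq3$. Since also
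\[
N=(2x-3z)^2-3(x-2z)^2,
\]
we have $|x-2z|\geq z$. As $x>z$, this forces $x\geq3z$. Write $N=12m+c$ with $c\in\cC$, and put $a=x-z-6$. From $\frac23x^2\leq N\leq x^2$ and the size of $N$, we get
\[
0<\tfrac23\sqrt N-6\leq a<\sqrt{3N/2}<2m-4.
\]
Thus $a\in\cA(m)$ by \eqref{eq:Am}. Lemma \ref{lem:period} provides a squarefree $D$ of type $(a)$, for which all the coefficients with odd index equal $a$. Then $u(D)<2m-4$, but $D\notin\cD(m)$ by Theorem \ref{thm:exact}. So \eqref{eq:criterion} fails for $m$. Each $m\leq Y$ arises from at most six values of $N$, and the claim follows from Bernays' theorem.
\end{proof}

\begin{cor}\label{cor:least}
Let $\mu(D)$ be the least positive integer that is not a partition number of $\Q(\sqrt D)$. Then
\[
\mu(D)=\frac{u(D)}{2}+O\left(\frac{u(D)}{\sqrt{\log(2u(D))}}\right)
\]
with an absolute implied constant. Moreover, $\mu(D)>\log D/\log\log D$ for almost all squarefree $D$.
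\end{cor}

\begin{proof}
Write $u=u(D)$. By Theorem \ref{thm:exact}, $\mu(D)>u/2+2$. Equality \eqref{eq:criterion} fails for every integer $m$ with $u/2+2<m<\mu(D)$. For large $u$, Theorem \ref{thm:B} with $Y=u$ thus shows first that $\mu(D)\leq u$, and then that there are only $O(u/\sqrt{\log u})$ such $m$. For bounded $u$, it shows that $\mu(D)$ is bounded. The last assertion follows from Theorem \ref{thm:count} with $B=\lfloor2\log X/\log\log X\rfloor$.
\end{proof}

Finally, we turn to the finiteness of $\cD(m)$. Recall that the \textit{bipartite partition number} $p(i,j)$ counts the partitions of $(i,j)$ into nonzero vectors with nonnegative integer entries.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We first prove the dichotomy. Let $w$ be a palindrome of odd length $2l-1$. Consider the sequence $(a_j)_{j\in\Z}$ of period $2l$ with $a_0=2m$ and $(a_1,\dots,a_{2l-1})=w$, and define $\lambda_j,\rho_j$ from it as before. Call $w$ \textit{$m$-free} if $m\notin V(a_j,\lambda_j,\rho_j)$ for all odd $j$.

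If $D\geq(2m+1)^2$, then its coefficient $a_0$ is at least $2m$ by \eqref{eq:a0}. Lemmas \ref{lem:local} and \ref{lem:union} show that such a $D$ of type $w$ lies in $\cD(m)$ if and only if $w$ is $m$-free. By Lemma \ref{lem:period}(3), case (b) therefore holds as soon as there is an admissible $m$-free palindrome.

Conversely, suppose that (a) fails, and take $D\in\cD(m)$ with $D\geq(2m+1)^2$. Its period is even, as otherwise $a_0\geq2m$ would occur at an odd index, contrary to Theorem \ref{thm:exact}. So $D$ has type $w$ for a palindrome $w$ of odd length. This $w$ is $m$-free, and it is admissible by Lemma \ref{lem:period}(2). Hence (b) holds if an admissible $m$-free palindrome exists, and (a) holds otherwise.

\medskip

For the algorithm, we bound the size of such a palindrome $w=(w_1,\dots,w_l,\dots,w_1)$. Choose one with $l$ minimal. Subtracting $4$ from an entry larger than $2m+3$, and from its mirror image, preserves both properties by Lemmas \ref{lem:period}(1) and \ref{lem:local}. So we may assume that all entries are at most $2m+3$. To each index $i$ with $m<i<l-m$, attach the triple
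\[
i\bmod2,\qquad(w_{i-m},\dots,w_{i+m}),\qquad M(w_1,\dots,w_i)\bmod4.
\]

Suppose that two indices $i<i'$ have the same triple. Delete $w_{i+1},\dots,w_{i'}$ and their mirror images to obtain a shorter palindrome $\widetilde w$. Since
\[
M(w)=M(w_1,\dots,w_{l-1})\,M(w_l)\,M(w_1,\dots,w_{l-1})^T,
\]
we have $M(\widetilde w)\equiv M(w)\pmod4$, and so $\widetilde w$ is admissible. Let $d=i'-i$, which is even. The periodic sequence $(\widetilde a_j)$ attached to $\widetilde w$ satisfies
\[
\widetilde a_j=a_j\quad(-m\leq j\leq i+m),\qquad\widetilde a_j=a_{j+d}\quad(i-m\leq j\leq l-d+m).
\]
Thus each of its blocks of length $2m+1$ centered at an odd $j\in[0,l-d]$ also occurs in $(a_j)$ with an odd center. The sequence $(\widetilde a_j)$ is symmetric about $0$ and about $l-d$, and $V$ is symmetric in $\lambda$ and $\rho$, so no other centers need to be checked. By Lemma \ref{lem:local}, $\widetilde w$ is $m$-free, which contradicts the choice of $l$.

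The triples are therefore distinct, and so
\[
l\leq2m+1+512(2m+3)^{2m+1}.
\]
This leaves finitely many palindromes, each of which can be tested by Lemmas \ref{lem:period} and \ref{lem:local}. In case (a), we list $\cD(m)$ by testing each $D<(2m+1)^2$ with Lemmas \ref{lem:local} and \ref{lem:union}.

\medskip

It remains to count the $m\leq Y$ in case (a). By Lemma \ref{lem:period}, there are arbitrarily large $D$ of type $(1)$. For these and for every odd $j$, we have $a_j=1$ and $\lambda_j,\rho_j<1/a_0$. Once $a_0\geq m$, the elements of $S(a_j,\lambda_j,\rho_j)$ of height $y\leq m$ are those with $0\leq x\leq y$. If $m$ is in case (a), then it is a partition number of such a field. Using \eqref{eq:ph} and the coordinates $(x,y-x)$, we get
\[
m=p(k,h-k)\qquad\text{for some }0\leq k\leq h\text{ with }p(h)\leq m.
\]
As $h\ll(\log Y)^2$, there are $O((\log Y)^4)$ such $m\leq Y$.

In the other direction, fix $h\geq1$ and let $D$ be any squarefree integer with $a_0\geq h$. Then $\lambda_1<1/h$, and so the elements of $S(a_1,\lambda_1,\rho_1)$ of height at most $h$ have $x\geq0$. They include $(0,y)$ and $(1,y)$ for all $1\leq y\leq h$. With the usual convention $p(0)=1$, this gives
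\[
P(0,h)=p(h),\qquad P(1,h)=p(0)+p(1)+\dots+p(h-1),
\]
the first equality being the observation from \cite{SZ} mentioned in the Introduction. By \eqref{eq:a0}, both numbers are in case (a). The values $p(h)$ alone provide $\gg(\log Y)^2$ integers up to $Y$.
\end{proof}

\end{document}
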